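\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathscr C}
\newcommand{\CD}{\mathscr D}
\newcommand{\CK}{\mathscr K}
\newcommand{\CM}{\mathscr M}
\newcommand{\CU}{\mathscr U}
\newcommand{\CV}{\mathscr V}
\newcommand{\CX}{\mathscr X}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hmd}{\mathrm{Hmd}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Lan}{\mathrm{Lan}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\VCat}{\CV\text{-}\mathrm{Cat}}
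\newcommand{\VMod}{\CV\text{-}\mathrm{Mod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\xla}{\xleftarrow}

\begin{document}

\title{Homodularity, cospans and the universal property of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small\emph{Key words and phrases:} module; distributor; equipment; cofibration; coslice; collage; exact square; $(\infty,2)$-category}

\section*{Introduction}

We determine which pseudofunctors extend along the inclusion $\VCat\to\VMod$ of enriched functors into modules, and along its abstract relatives. Street \cite{St26} calls a pseudofunctor \emph{homodular} when it takes cofibrations to left adjoints and satisfies a Beck--Chevalley condition for bipushouts of cofibrations along coopfibrations. His main result, \cite[Theorem 4.7]{St26}, states that a module equipment $Q:\CK\to\CM$ is the universal homodular pseudofunctor out of $\CK$. There $\CM$ is a bicategory with finite coproducts, Kleisli objects and local finite colimits.

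That statement needs an additional axiom. As it stands, it holds only when $\CM$ is trivial (Theorem~\ref{never}). Two different universal properties are involved, and we establish both, for $(\infty,2)$-categories as well as for bicategories.

The first concerns homodularity itself. Every $\CK$ has a universal homodular pseudofunctor $\CK\to\CU$, and this is always locally fully faithful. When $\CK$ has coslices we compute $\CU$ (Theorem~\ref{cospans}). Its morphisms are the cospans of $\CK$, composed by coslice, and its 2-cells are given by a coend.

The second concerns modules. Suppose only that each morphism of $\CM$ has an effective cotabulator; no coproducts, Kleisli objects or local colimits are assumed. Then the hom-categories of $\CM$ are coreflective in those of $\CU$. This gives a necessary and sufficient condition for a pseudofunctor to extend to $\CM$, and it describes all transformations and modifications between extensions (Theorem~\ref{main}). If the cotabulators are collages, as they are in a module equipment, the condition is simple (Theorem~\ref{mainff}):
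\begin{quote}
\emph{A pseudofunctor out of $\CK$ extends to $\CM$ if and only if it is homodular and preserves fully faithful morphisms. The space of extensions is then contractible.}
\end{quote}
In particular this is a universal property for modules between $\infty$-categories enriched in any presentably monoidal $\infty$-category.

The closest earlier work is as follows. When $\CV$ is a commutative quantale, so that no coherence questions arise, B\'ilkov\'a, Kurz, Petri\c san and Velebil \cite{BKPV} characterised the 2-functors that lift to modules by preservation of Guitart's exact squares \cite{Gu}. The representation of modules by collages is due to Street \cite{St80} and was developed in \cite{RW,CJSV}. The proof in \cite{St26} cancels a composite $(T\ell)^*\circ T\ell$, which requires $T$ to preserve the full faithfulness of $\ell$. Section 5 of that paper notes this requirement in connection with lax extensions. With it added, Street's calculation gives the composition constraints of the extension for a module equipment, coherence being left to the reader. The universal properties in \cite{GS} are of another kind, being relative to the base of enrichment.

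On the side of cospans, the case where $\CK$ has no non-invertible 2-cells is the known universal property of spans \cite{He,Ma,Ste}. Spans of ordinary categories composed by comma categories were used by H\"ormann \cite{Ho} to describe derivators. We take from \cite{Ma,EH,CLL} the strategy of constructing a universal object abstractly and studying it by the Yoneda lemma. The main new step is the gluing argument of Theorem~\ref{kan}, which computes 2-cells without any verification of coherence.

Sections 1 and 2 treat exact squares and homodularity. Sections 3 and 4 prove the two universal properties. Section 5 contains the counterexamples. Besides Theorem~\ref{never}, they show that it is not enough to ask for cofibrations and coopfibrations to become fully faithful, and that the simple criterion can fail without collages.

\tableofcontents

\section{Exact squares, coslices and cofibrations}

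The letters $\CK,\CM,\CX,\CD$ denote $(\infty,2)$-categories, and ``category'' means $\infty$-category unless we say ``ordinary''. The cells of $\Hom(\CK,\CX)$ are called pseudofunctors, transformations and modifications, and $\Map(\CK,\CX)$ is its space of objects. Bicategories are the $(\infty,2)$-categories with ordinary hom-categories; for them these words, and the colimits below, have their usual bicategorical meaning. The space of 2-cells $f\Ra g$ in $\CK$ is written $\CK[f,g]$. Universes are chosen so that $\CK$ and $\CM$ are small. We write $\Cat$ and $\CAT$ for small and large categories, and $f^*$ for a right adjoint of $f$.

We use the following standard facts.
\begin{itemize}
\item[F1.] The $(\infty,2)$-categories form a presentable cartesian closed category, and they satisfy the Yoneda lemma. This category is the localization, at the fully faithful and essentially surjective maps, of the category of Segal objects $X_\bullet$ in $\Cat$ with $X_0$ a space. The local objects are the complete Segal objects \cite{LuG,Re,Hi}.
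\item[F2.] Restriction along the left adjoint $[1]\to\mathrm{Adj}$ in the free adjunction identifies $\Map(\mathrm{Adj},\CX)$ with the space of left adjoint morphisms of $\CX$ \cite{RV}.
\item[F3.] A morphism $\theta:F\to G$ of $\Hom(\CD,\CX)$ has a right adjoint if and only if each $\theta_d$ has one and, for each $e:d\to d'$, the mate $Fe\circ\theta_d^*\Ra\theta_{d'}^*\circ Ge$ is invertible \cite{Ha,AGH}.
\item[F4.] Let $\mathcal S$ be the category of spaces. The Yoneda embedding $y:C\to\LL C=[C,\mathcal S]^{\op}$ is the free completion of a small category $C$ \cite[Theorem 5.1.5.6]{HTT}. This makes $\LL$ a pseudofunctor and $y$ a transformation. We have $\LL C(\Phi,yc)\simeq\Phi c$. The functor $\LL p$ is given by $\Lan_p$, its left adjoint is restriction along $p$, and its effect on $\LL C(\Phi,yc)$ is the unit $\Phi c\to(\Lan_p\Phi)(pc)$.
\item[F5.] For functors $A\xra{p}C\xla{q}B$, let $d_0,d_1$ be the projections of the comma category $p\dn q$. For $\Phi:A\to\mathcal S$, the canonical map $\Lan_{d_1}(\Phi d_0)\to(\Lan_p\Phi)q$ is invertible. This is a form of the pointwise formula for Kan extensions \cite[Section 4.3]{HTT}. In particular, $C(pa,q-)$ is the left Kan extension of $A(a,d_0-)$ along $d_1$.
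\end{itemize}
By F3 and the Yoneda lemma, adjoints can be found representably. A morphism $k$ has a right adjoint if and only if the functors $\CK(k,Z)$ have left adjoints which commute with postcomposition, and then the units and counits correspond. The same holds with left and right interchanged.

A square
\begin{equation}\label{square}
\begin{aligned}
\xymatrix{
C\ar[rr]^{v}\ar[d]_{u}\ar@{}[drr]|{\overset{\gamma}{\Longrightarrow}} && B\ar[d]^{g}\\
A\ar[rr]_{f} && X
}
\end{aligned}
\qquad\qquad \gamma:fu\Ra gv,
\end{equation}
is \emph{exact} when $v$ and $f$ have right adjoints and the mate $uv^*\Ra f^*g$ is invertible. It is \emph{$T$-exact} when its image under the pseudofunctor $T$ is exact. A left adjoint $f$ is \emph{fully faithful} when its unit is invertible. Equivalently, the identity square with $u=v=1$ and $g=f$ is exact.

Suppose $T:\CK\to\CX$ takes every morphism to a left adjoint, and write $Tf^*$ for $(Tf)^*$. For a cospan $A\xra{f}X\xla{g}B$ and a morphism $k:X\to Y$, the unit $\eta$ of $Tk$ gives a \emph{comparison}
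\begin{equation}\label{kappa}
\kappa_k=Tf^*\,\eta\,Tg\ :\ Tf^*\circ Tg\Longrightarrow T(kf)^*\circ T(kg).
\end{equation}
We have $\kappa_{k'k}\simeq\kappa_{k'}\kappa_k$. For a square \eqref{square}, the mate of $T(k\gamma)$ is the mate of $T\gamma$ followed by $\kappa_k$.

\begin{lemma}\label{compare}
The comparison $\kappa_k$ is invertible in each of the following cases:
\begin{itemize}
\item[(a)] $Tk$ is fully faithful;
\item[(b)] $k\dashv t$ in $\CK$ and the unit $g\Ra tkg$ is invertible;
\item[(c)] $t\dashv k$ in $\CK$ and the counit $tkf\Ra f$ is invertible.
\end{itemize}
\end{lemma}
\begin{proof}
In cases (a) and (b), $\eta\,Tg$ is invertible. In case (c) we have $T(tk)\dashv Tk^*\circ Tk$, and a triangle identity shows that $\eta$ is conjugate to the image of the counit $tk\Ra1$. Hence $Tf^*\eta$ is conjugate to the image of $tkf\Ra f$, and so is invertible.
\end{proof}

The \emph{coslice} of $A\xla{u}C\xra{v}B$ is an object $u\up v$ with a square $\gamma:iu\Ra jv$ inducing equivalences
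\[
\CK(u\up v,Z)\simeq\CK(u,Z)\dn\CK(v,Z)=\{(a,b,au\Ra bv)\}.
\]
The \emph{bipushout} is defined in the same way using invertible 2-cells. A morphism $v$ is a \emph{cofibration} when each $\CK(v,Z)$ is a cartesian fibration and postcomposition preserves cartesian 2-cells. Using cocartesian fibrations gives \emph{coopfibrations}. Both classes are stable under bipushout. In a coslice, $i$ is a cofibration and $j$ is a coopfibration.

The coslices with one identity leg have retractions.
\begin{itemize}
\item For $u\up C$, the assignment $a\mapsto(a,au,1)$ is left adjoint to $\CK(i,Z)$. So there is an adjunction $i\dashv r$ with invertible unit, and $r\gamma$ is the identity square $1\circ u=u\circ1$.
\item For $C\up v$, the assignment $b\mapsto(bv,b,1)$ is right adjoint to $\CK(j,Z)$. So there is an adjunction $r'\dashv j$ with invertible counit, and $r'\gamma$ is the identity square $v\circ1=1\circ v$.
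\end{itemize}
The triangle identities and Lemma~\ref{compare} give:

\begin{lemma}\label{retractions}
The comparison $\kappa_r$ is invertible for any cospan whose first leg factors through $i$. The comparison $\kappa_{r'}$ is invertible for any cospan whose second leg factors through $j$. In particular, the coslices $u\up C$ and $C\up v$ are $T$-exact.\qed
\end{lemma}

\begin{lemma}\label{middle}
For functors $A\xra{p}X\xra{q}Y\xla{s}B$, the composition functor
\[
\{(a,x,b,\ pa\to x,\ qx\to sb)\}\longrightarrow qp\dn s
\]
has the fully faithful left adjoint $(a,b,\theta)\mapsto(a,pa,b,1,\theta)$.
\end{lemma}
\begin{proof}
In a morphism out of $(a,pa,b,1,\theta)$, the second component is determined by the first. The remaining data form a morphism of $qp\dn s$ out of $(a,b,\theta)$.
\end{proof}

\section{Homodular pseudofunctors}

\begin{definition}[{\cite[Definition 3.1]{St26}}]
We call $T:\CK\to\CX$ \emph{homodular} if it satisfies two conditions.
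\begin{itemize}
\item[H1.] $T$ takes cofibrations to left adjoints.
\item[H2.] Every bipushout \eqref{square} in which $v$ is a cofibration and $u$ is a coopfibration is $T$-exact.
\end{itemize}
\end{definition}

A transformation $\theta:T\to T'$ between homodular pseudofunctors is \emph{exact} when the mate $\theta_A\circ Ti^*\Ra T'i^*\circ\theta_X$ is invertible for every cofibration $i:A\to X$. Let $\Hmd(\CK,\CX)\subseteq\Hom(\CK,\CX)$ consist of the homodular pseudofunctors, the exact transformations and all modifications between these.

\begin{proposition}\label{coslices}
Suppose $\CK$ has coslices. Then $T:\CK\to\CX$ is homodular if and only if every coslice is $T$-exact. In that case $T$ takes all morphisms to left adjoints.
\end{proposition}
\begin{proof}
Let $T$ be homodular. As in \cite[Proposition 3.5]{St26}, any $v:C\to B$ is the composite of the cofibration $i:C\to C\up v$ and the left adjoint $r'$. So $Tv$ is a left adjoint.

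Given $A\xla{u}C\xra{v}B$, write $i_1u\Ra j_1$ and $i_2\Ra j_2v$ for the coslices $u\up C$ and $C\up v$. The coslice $W=j_1\up v$ represents the data $(a,c,b,\ au\Ra c\Ra bv)$. It is therefore also a bipushout $kj_1\cong hi_2$ of the cofibration $i_2$ along the coopfibration $j_1$. The image under $T$ of the pasted square
\[
ki_1u\Ra kj_1\cong hi_2\Ra hj_2v
\]
has mate
\[
Tu\circ Tv^*\Longrightarrow Ti_1^*\,Tj_1\circ Ti_2^*\,Tj_2\Longrightarrow Ti_1^*\,Tk^*\circ Th\,Tj_2 .
\]
This is invertible by Lemma~\ref{retractions} and H2. The pasted square is $\ell\gamma$, where $\gamma$ is the coslice square of $u\up v$ and $\ell:u\up v\to W$ is the induced morphism. By Lemma~\ref{middle}, $\ell$ has a right adjoint in $\CK$ with invertible unit. So $\kappa_\ell$ is invertible, and $\gamma$ is $T$-exact.

Conversely, suppose all coslices are $T$-exact. Then every $Tv$ is a left adjoint. Take a bipushout \eqref{square} with $v$ a cofibration, and let $k:u\up v\to X$ be the induced morphism. The functor $\CK(k,Z)$ is the inclusion of those $(a,b,\theta:au\Ra bv)$ with $\theta$ invertible. It has a right adjoint, which replaces $b$ by the domain of a cartesian lift of $\theta$. This adjoint commutes with postcomposition, and its counit is the identity on $a$. Hence $k$ has a left adjoint $t$ with $tki\Ra i$ invertible. By Lemma~\ref{compare}(c), the bipushout is $T$-exact.
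\end{proof}

We call $G:\CK^{\op}\to\CAT$ homodular when it is so as a pseudofunctor $\CK\to\CAT^{\op}$. Then $Gi$ has a \emph{left} adjoint for each cofibration $i$, and the exact transformations are those that commute with these left adjoints.

\begin{example}\label{test}
For every $\CK$ and every $Z\in\CK$, the pseudofunctor
\[
T_Z=\LL\,\CK(-,Z):\CK^{\op}\to\CAT
\]
is homodular (compare \cite[Examples 3.7 and 3.8]{St26}). Indeed, coslices in $\Cat^{\op}$ are comma categories, so $\LL:\Cat^{\op}\to\CAT^{\op}$ is homodular by F4, F5 and Proposition~\ref{coslices}. The pseudofunctor $\CK(-,Z):\CK\to\Cat^{\op}$ preserves cofibrations, coopfibrations and bipushouts.

If $\CK$ is a bicategory, the same argument works with ordinary categories and with sets in place of spaces.
\end{example}

In the next lemma, only one of the two transformations is assumed exact.

\begin{lemma}\label{glue}
Let $G_1\xra{\phi}G_0\xla{\psi}G_2$ be transformations of homodular pseudofunctors $\CK^{\op}\to\CAT$, with $\phi$ exact. Then the pointwise comma object $G=\phi\dn\psi$ is homodular, and its projections to $G_1$ and $G_2$ are exact.
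\end{lemma}
\begin{proof}
Let $i:A\to X$ be a cofibration, and let $\lambda_n\dashv G_ni$ with unit $\eta$. Take an object $(x_1,x_2,\xi:\phi x_1\to\psi x_2)$ of $GA$. Exactness of $\phi$ says that $\phi\eta:\phi x_1\to(G_0i)\phi\lambda_1x_1$ is a universal arrow to $G_0i$. So there is an essentially unique $\xi':\phi\lambda_1x_1\to\psi\lambda_2x_2$ making $(\eta,\eta)$ a morphism
\[
(x_1,x_2,\xi)\longrightarrow(Gi)(\lambda_1x_1,\lambda_2x_2,\xi').
\]
A hom-space of a comma category is a pullback of three hom-spaces. The map of hom-spaces induced by this morphism is an equivalence on each of the three, by the universality of $\eta$, $\phi\eta$ and $\eta$. So it is a universal arrow to $Gi$.

Thus $G$ satisfies H1, and the projections commute with the left adjoints. They therefore take the mates in H2 for $G$ to those for $G_1$ and $G_2$. Since the projections are jointly conservative, $G$ satisfies H2.
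\end{proof}

\section{Universal homodularity and cospans}

Existence is formal, as in \cite{EH,CLL}.

\begin{proposition}\label{exists}
For every $\CK$ there is a homodular $S:\CK\to\CU$ such that restriction along $S$ is an equivalence
\[
\Hom(\CU,\CX)\simeq\Hmd(\CK,\CX)
\]
for all $\CX$. It is essentially surjective on objects. Every morphism $SB\to SA$ is isomorphic to a composite of morphisms $Sf$ and $Si^*$ along a zigzag in $\CK$ from $B$ to $A$, where the $i$ are cofibrations.
\end{proposition}
\begin{proof}
Push $\CK$ out along one copy of $[1]\to\mathrm{Adj}$ for each cofibration. Then invert the mates in H2, by pushing out along copies of the map from the free 2-cell to $[1]$. By F2, the result $\CU$ is such that $\Map(\CU,\CX)$ is the subspace of $\Map(\CK,\CX)$ consisting of the homodular pseudofunctors.

Mates in $\Hom(\CD,\CX)$ are computed componentwise, and invertibility is detected componentwise. So, by F3, a pseudofunctor $\CK\to\Hom(\CD,\CX)$ is homodular precisely when its transpose $\CD\to\Hom(\CK,\CX)$ lands in $\Hmd(\CK,\CX)$. As $\CD$ is arbitrary, this gives the equivalence.

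Let $\CU'$ have the objects of $\CK$, with $\CU'(B,A)$ the full subcategory of $\CU(SB,SA)$ on the stated composites. Then $S$ factors through a homodular $\CK\to\CU'$. By universality, $\CU'\to\CU$ has a section under $\CK$. So it is essentially surjective on objects and on each hom-category.
\end{proof}

\begin{theorem}\label{kan}
For every $\CK$, the pseudofunctor $S$ is locally fully faithful. For $w:SX\to SZ$ in $\CU$ and $g:B\to X$ in $\CK$, the whiskering maps
\[
\CU[w,Sh]\longrightarrow\CU[w\circ Sg,S(hg)],\qquad h\in\CK(X,Z),
\]
exhibit $\CU[w\circ Sg,S-]$ as the left Kan extension of $\CU[w,S-]$ along $\CK(g,Z)$.
\end{theorem}
\begin{proof}
Put $E=\CK(-,Z)$ and $F=\CU(S-,SZ)$, and let $s:E\to F$ be the effect of $S$ on homs. Proposition~\ref{exists} and the Yoneda lemma for $\CU$ give the following.
\begin{itemize}
\item[$(*)$] For homodular $G:\CK^{\op}\to\CAT$, evaluation at $1_{SZ}$ is an equivalence from the category of exact transformations $F\to G$ to $GZ$.
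\end{itemize}
The transformation $y:F\to\LL F$ is restricted from $\CU^{\op}$, so it is an exact transformation of homodular pseudofunctors. Also $\LL E$ is homodular by Example~\ref{test}. Hence Lemma~\ref{glue} applies to the comma object $G$ of
\[
F\xra{\ y\ }\LL F\xla{\ \LL s\ }\LL E .
\]
Apply $(*)$ to the object $(1_{SZ},\ y1_Z,\ y1_{SZ}\cong(\LL s)y1_Z)$ of $GZ$. The first component of the resulting exact transformation $F\to G$ is the identity, by $(*)$ again. The other components are an exact transformation and a modification
\[
N:F\to\LL E,\qquad \tau:y\Ra\LL s\circ N,
\]
such that $N1_{SZ}\cong y1_Z$ and $\tau$ is invertible at $1_{SZ}$. Since $E$ is representable, the Yoneda lemma for $\CK$ shows that $Ns\cong y$ and that $\tau s$ is invertible.

By F4 there is a transformation $\nu:\LL F\to\LL E$ with limit-preserving components and $\nu y\cong N$. From $\nu\circ\LL s\circ y\cong Ns\cong y$ we get $\nu\circ\LL s\cong1$. Thus the domain and codomain of $\nu\tau$ are both isomorphic to the exact transformation $N$. As $\nu\tau$ is invertible at $1_{SZ}$, it is invertible by $(*)$.

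For $w\in FX$ and $h\in EX$, we claim that the map
\begin{equation}\label{N}
\alpha:FX(w,sh)\longrightarrow\LL EX(Nw,Nsh)\simeq(Nw)(h)
\end{equation}
induced by $N$ is an equivalence. Since $y$ is fully faithful, we can define $\beta$ in the other direction by
\[
y\beta(\xi)=\tau_{sh}^{-1}\circ(\LL s)(\xi)\circ\tau_w .
\]
Naturality of $\tau$ gives $\beta\alpha\simeq1$. Applying $\nu$ gives
\[
\alpha\beta(\xi)\simeq(\nu\tau_{sh})^{-1}\circ(\nu\circ\LL s)(\xi)\circ\nu\tau_w .
\]
So $\alpha\beta$ is a composite of equivalences. This proves the claim.

Taking $w=sh'$ in \eqref{N} and using $Ns\cong y$ shows that $s$ is fully faithful. Finally, by naturality of $N$, the equivalences \eqref{N} identify whiskering by $Sg$ with the effect of $\LL(Eg)$ on $\LL EX(Nw,yh)$. By F4, this is the unit of a left Kan extension along $Eg$.
\end{proof}

\begin{theorem}\label{cospans}
Suppose $\CK$ has coslices. For a cospan $A\xra{f}X\xla{g}B$, put $\langle f,g\rangle=Sf^*\circ Sg:SB\to SA$.
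\begin{itemize}
\item[(i)] Every morphism $SB\to SA$ of $\CU$ is isomorphic to some $\langle f,g\rangle$.
\item[(ii)] Composition is given by $\langle f,g\rangle\circ\langle f',g'\rangle\cong\langle if,jg'\rangle$, where $i,j$ are the injections of $g\up f'$.
\item[(iii)] For cospans $A\xra{f}X\xla{g}B$ and $A\xra{f'}X'\xla{g'}B$, pasting gives an equivalence
\begin{equation}\label{coend}
\int^{h\in\CK(X,X')}\CK[f',hf]\times\CK[hg,g']\ \simeq\ \CU\bigl[\langle f,g\rangle,\langle f',g'\rangle\bigr].
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition~\ref{coslices}, all $Sf$ are left adjoints and $Sg\circ Sf'^*\cong Si^*\circ Sj$. This gives (ii), and (i) follows from Proposition~\ref{exists}.

For (iii), put $w=Sf'\circ Sf^*$. By adjunction, the right side of \eqref{coend} is $\CU[w\circ Sg,Sg']$. By adjunction and local full faithfulness, $\CU[w,Sh]\simeq\CK[f',hf]$. Now apply Theorem~\ref{kan} and the coend formula for a left Kan extension.
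\end{proof}

If $\CK$ is a bicategory and only bicategories are allowed as targets, as in \cite{St26}, the universal object is obtained from $\CU$ by taking connected components of the spaces of 2-cells. Then \eqref{coend} holds with the ordinary coend of sets.

\begin{example}\label{span}
If $\CK$ is a category with pushouts, then every morphism is a cofibration and a coopfibration, and coslices are pushouts. The coend \eqref{coend} is the space of maps of cospans. We recover the dual of the universal property of spans \cite{He,Ma,Ste}.
\end{example}

\section{Equipment and the universal property of modules}

Following Wood \cite{Wo}, an \emph{equipment} is a pseudofunctor $Q:\CK\to\CM$ which is essentially surjective on objects, is locally fully faithful, and takes all morphisms to left adjoints. We omit $Q$ from the notation. A \emph{cocone} under $m:B\to A$ in $\CM$, with vertex $Z$, is a triple $(a:A\to Z,\ b:B\to Z,\ am\Ra b)$.

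\begin{definition}
A \emph{cotabulator} of $m$ is a cocone $(i,j,\gamma)$ with vertex $C$ and legs in $\CK$ which induces, for each $Z$, an equivalence from $\CK(C,Z)$ to the category of cocones with vertex $Z$ and legs in $\CK$. It is \emph{effective} when the mate $m\Ra i^*j$ of $\gamma$ is invertible. It is a \emph{collage} when it also induces an equivalence from $\CM(C,Z)$ to the category of all cocones with vertex $Z$.
\end{definition}

The term cotabulator comes from \cite{GP}. Every collage is effective: the assignment $a\mapsto(a,am,1)$ is left adjoint to $\CM(i,Z)$, so $i^*$ corresponds to the cocone $(1,m,1)$.

A \emph{module equipment} \cite[Definition 4.3]{St26} is an equipment of bicategories with two further properties. First, $\CM$ has finite coproducts, Kleisli objects, and finite local colimits preserved by composition, so that it has lax colimits of finite diagrams. Second, a morphism out of such a lax colimit is in $\CK$ exactly when its composites with the injections are. (That definition mentions right adjoints only for cofibrations. The proofs of Proposition 4.4 and Theorem 4.7 there use them for all morphisms of $\CK$, and we take this as part of the definition.) In particular, every morphism of a module equipment has a collage.

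Suppose from now on that every morphism of $\CM$ has an effective cotabulator. Since 2-cells $auv^*\Ra b$ correspond to 2-cells $au\Ra bv$, the cotabulator of $uv^*$ is a coslice $u\up v$ in $\CK$. Effectiveness says that this coslice is $Q$-exact. So $Q$ is homodular by Proposition~\ref{coslices}, and $Q\simeq PS$ for an essentially unique $P:\CU\to\CM$.

For a cospan $A\xra{f}X\xla{g}B$ in $\CK$, let $A\xra{i}C\xla{j}B$ be the cotabulator of $f^*g$. The cocone $\varepsilon g:ff^*g\Ra g$ induces a morphism
\begin{equation}\label{k}
k_{f,g}:C\to X\quad\text{in $\CK$, with}\quad k_{f,g}\,i\cong f,\quad k_{f,g}\,j\cong g .
\end{equation}

\begin{proposition}\label{coreflective}
Each $P:\CU(SB,SA)\to\CM(B,A)$ has a fully faithful left adjoint, which takes $m$ to $\langle i,j\rangle$ for the cotabulator $(i,j,\gamma)$ of $m$. The counit at $\langle f,g\rangle$ is the comparison \eqref{kappa} for $S$ and $k_{f,g}$.
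\end{proposition}
\begin{proof}
By effectiveness we may identify $m$ with $i^*j=P\langle i,j\rangle$, and $\gamma$ with $\varepsilon j$. Fix $a:A\to Z$ in $\CK$. Whiskering by $j$ gives a commutative square of functors of $h\in\CK(C,Z)$:
\[
\xymatrix{
\CU[Sa\circ Si^*,Sh]\ar[r]\ar[d]_{P} & \CU[Sa\circ\langle i,j\rangle,S(hj)]\ar[d]^{P}\\
\CM[ai^*,h]\ar[r] & \CM[am,hj].
}
\]
The left side is an equivalence: as $S$ and $Q$ are locally fully faithful, it is identified with the identity of $\CK[a,hi]$. The top row exhibits a left Kan extension along $\CK(j,Z)$, by Theorem~\ref{kan}. So does the bottom row, by F5, because $\CK(C,Z)$ is the comma category of
\[
\CK(A,Z)\xra{\ -\circ m\ }\CM(B,Z)\xla{\ Q\ }\CK(B,Z).
\]
Hence $P:\CU[Sa\circ\langle i,j\rangle,Sb]\to\CM[am,b]$ is an equivalence for all $b\in\CK(B,Z)$. By adjunction, so is
\[
P:\CU\bigl[\langle i,j\rangle,\langle a,b\rangle\bigr]\to\CM[m,P\langle a,b\rangle].
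\]
By Theorem~\ref{cospans}(i), this gives the left adjoint, with invertible unit. For $m=f^*g$, the image under $P$ of the comparison for $k_{f,g}$ is the mate of $\varepsilon g$, which is the identity of $m$. So that comparison is the counit.
\end{proof}

Recall that a morphism is an \emph{epimorphism} when precomposition with it is always an inclusion of connected components of mapping spaces.

\begin{lemma}\label{localize}
\begin{itemize}
\item[(i)] Let $U_\bullet\to M_\bullet$ be a map of diagrams in some category whose components are epimorphisms. Then it is an epimorphism, and a map $U_\bullet\to X_\bullet$ factors through it if and only if each component does.
\item[(ii)] Restriction along $P$ identifies $\Hom(\CM,\CX)$ with the full part of $\Hom(\CU,\CX)$ on the pseudofunctors that invert the counits of Proposition~\ref{coreflective}.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The map $\Map(M_\bullet,X_\bullet)\to\Map(U_\bullet,X_\bullet)$ is the limit, over arrows $n\to n'$ of the indexing category, of the inclusions $\Map(M_n,X_{n'})\subseteq\Map(U_n,X_{n'})$. So it is the inclusion of the maps for which every composite $U_n\to X_n\to X_{n'}$ factors through $M_n$.

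(ii) Choose a set $O$ of objects of $\CK$ meeting every equivalence class. Then $\CU$ is presented by the Segal object
\[
U_n=\coprod_{A_0,\dots,A_n\in O}\CU(SA_0,SA_1)\times\dots\times\CU(SA_{n-1},SA_n),
\]
and $\CM$ by the corresponding $M_\bullet$. Let $X_\bullet$ be the complete Segal object of $\CX$. By F1, $\Map(\CU,\CX)\simeq\Map(U_\bullet,X_\bullet)$, and likewise for $\CM$.

Each $U_n\to M_n$ has a fully faithful left adjoint. It is therefore an epimorphism, and a functor factors through it exactly when it inverts the counit \cite[Proposition 5.2.7.12]{HTT}. The counit for $U_n$ is a tuple of counits for $U_1$, and $X_n\to X_1^n$ is conservative. So (i) identifies $\Map(\CM,\CX)$ with the stated subspace of $\Map(\CU,\CX)$. Replacing $\CX$ by $\Hom(\CD,\CX)$, in which invertibility of 2-cells is detected componentwise, gives the assertion for $\Hom$.
\end{proof}

\begin{theorem}\label{main}
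Let $Q:\CK\to\CM$ be an equipment in which every morphism has an effective cotabulator. For every $\CX$, restriction along $Q$ is an equivalence from $\Hom(\CM,\CX)$ to the full part of $\Hmd(\CK,\CX)$ on those $T$ which satisfy:
\begin{itemize}
\item[\rm H3.] for every cospan $(f,g)$ in $\CK$, the comparison $Ti^*\circ Tj\Ra Tf^*\circ Tg$ induced by \eqref{k} is invertible.
\end{itemize}
The extension of $T$ takes a morphism with cotabulator $(i,j,\gamma)$ to $Ti^*\circ Tj$.
\end{theorem}
\begin{proof}
Combine Proposition~\ref{exists} with Lemma~\ref{localize}(ii). By Proposition~\ref{coreflective}, the extension of $T$ to $\CU$ takes the counits to the comparisons in H3. The last assertion holds because pseudofunctors preserve adjunctions.
\end{proof}

\begin{theorem}\label{mainff}
Let $Q:\CK\to\CM$ be an equipment in which every morphism has a collage. For $T:\CK\to\CX$, the following are equivalent:
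\begin{itemize}
\item[(a)] $T$ extends along $Q$;
\item[(b)] every $Q$-exact square is $T$-exact;
\item[(c)] $T$ is homodular, and $Tf$ is fully faithful whenever $Qf$ is.
\end{itemize}
Restriction along $Q$ identifies $\Hom(\CM,\CX)$ with the $(\infty,2)$-category of these pseudofunctors, exact transformations and modifications.
\end{theorem}
\begin{proof}
Pseudofunctors preserve exact squares, so (a) implies (b). Coslices are $Q$-exact and full faithfulness is the exactness of a square, so (b) implies (c). By Theorem~\ref{main}, it remains to deduce H3 from (c).

Take $A\xra{f}X\xla{g}B$ and let $C$ be the collage of $f^*g$. Let $A\xra{i_1}D\xla{j_1}X$ be the collage of $f^*$, and let $D\xra{i_2}W\xla{j_2}B$ be the collage of $j_1g$. Then
\[
\CM(W,Z)\simeq\{(a,x,b,\ af^*\Ra x,\ xg\Ra b)\}.
\]
Composing the two universal 2-cells gives a cocone under $f^*g$ with legs $i_2i_1$ and $j_2$. This induces $\ell:C\to W$ in $\CK$, which is the morphism $\ell$ of Street's proof. By Lemma~\ref{middle}, applied representably in $\CM$, the morphism $Q\ell$ is fully faithful. By (c), $\kappa_\ell$ is invertible.

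In $\CK$ we have $D=A\up f$ and $W=(j_1g)\up B$, with retractions $r':D\to X$ and $r:W\to D$. The composite $r'r$ corresponds to $(f,1_X,g,\varepsilon,1)$. So $r'r\ell$ corresponds to the cocone $\varepsilon g$; that is, $r'r\ell\cong k_{f,g}$. By Lemma~\ref{retractions}, $\kappa_r$ is invertible at the cospan $(i_2i_1,j_2)$, and $\kappa_{r'}$ is invertible at $(i_1,j_1g)$. The comparison in H3 is $\kappa_{r'}\kappa_r\kappa_\ell$, so it is invertible.
\end{proof}

\begin{example}
Theorem~\ref{mainff} applies to every module equipment. In particular it applies to the classical $\VCat\to\VMod$, where $Qf$ is fully faithful exactly when $f$ is a fully faithful $\CV$-functor. So pseudofunctors out of $\VMod$ are the same as pseudofunctors out of $\VCat$ which take coslices to exact squares and fully faithful $\CV$-functors to fully faithful left adjoints.
\end{example}

\begin{example}\label{infty}
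The same holds for $\infty$-categories enriched in a presentably monoidal $\infty$-category $\CV$, such as spaces or spectra. Let $\mathrm{Pr}_\CV$ be the $(\infty,2)$-category of presentable $\CV$-module categories, and let $\PP A$ be the enriched presheaf category of $A$. Then $\VMod(B,A)=\mathrm{Pr}_\CV(\PP B,\PP A)$.

We use two results of \cite[Theorems A and B]{RZ}. The $\CV$-functors are the morphisms that preserve representables. A small family of objects of $\CC\in\mathrm{Pr}_\CV$ is the family of representables for some equivalence $\CC\simeq\PP C$ exactly when its members are atomic and generate $\CC$ under colimits and the action. Here an object is atomic when the morphism $\CV\to\CC$ that it determines is a left adjoint in $\mathrm{Pr}_\CV$.

Restriction of presheaves provides right adjoints for $\CV$-functors, so we have an equipment. Given $m:\PP B\to\PP A$, form the universal cocone $(i,j,\gamma)$ under $m$ in the cocomplete $\mathrm{Pr}_\CV$, with vertex $\CC$. The assignments $a\mapsto(a,am,1)$ and $b\mapsto(0,b,0\Ra b)$, with $0$ initial, show that $i$ and $j$ are left adjoints in $\mathrm{Pr}_\CV$. So they take representables to atomic objects. These objects generate $\CC$, since the cocone, and hence $1_\CC$, factors through the submodule that they generate. Thus $\CC\simeq\PP C$, and a morphism out of it preserves representables exactly when its composites with $i$ and $j$ do. So $C$ is a collage of $m$.
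\end{example}

\begin{example}
If $Q$ is an equipment, then so is $Q^{\mathrm{coop}}$. Hence Theorem~\ref{main} has a dual for effective \emph{tabulators}, that is, universal cones $j\Ra mi$ with $ji^*\cong m$. It applies to relations in a regular category, and to modules between ordinary categories through their categories of elements.
\end{example}

The monoidal statement sketched in \cite[Proposition 4.11]{St26} follows, with all its coherence.

\begin{corollary}
In Theorem~\ref{main}, suppose $Q$ and $T:\CK\to\CX$ are strong monoidal, and $T$ satisfies {\rm H1--H3}. Then the space of strong monoidal extensions of $T$ along $Q$ is contractible. The same holds in the symmetric monoidal case.
\end{corollary}
\begin{proof}
Regard monoidal objects as diagrams $n\mapsto\CK^n$ on $\Delta^{\op}$, and symmetric monoidal ones as diagrams on finite pointed sets. Theorem~\ref{main} shows that $Q$ is an epimorphism. By cartesian closedness, so is each $Q^n$. Each $T^n$ factors through $Q^n$, so Lemma~\ref{localize}(i) applies.
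\end{proof}

\section{On the need for a third axiom}

In this section all categories are ordinary, all $(\infty,2)$-categories are bicategories, and $T_Z$ is the set-valued version of Example~\ref{test}. A pseudofunctor $T$ which extends along $Q$ must take $f$ to a fully faithful morphism whenever $Q$ does.

\begin{example}
Taking connected components is a 2-functor $\Cat\to\mathrm{Set}$ which preserves bipushouts. Its composite with the inclusion of $\mathrm{Set}$ into cospans of sets is therefore homodular. The functor $\emptyset\to1$ is fully faithful. However, the unit of its image is the map of cospans from $\emptyset\to\emptyset\leftarrow\emptyset$ to $\emptyset\to1\leftarrow\emptyset$, which is not invertible. So this homodular pseudofunctor does not extend to modules.
\end{example}

To treat every module equipment we use the pseudofunctors $T_Z$.

\begin{lemma}\label{split}
Let $f:A\to X$ be in $\CK$. If $T_Zf$ is fully faithful in $\CAT^{\op}$, then every $z:A\to Z$ is a retract of $hf$ for some $h:X\to Z$ in $\CK$.
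\end{lemma}
\begin{proof}
Put $q=\CK(f,Z)$. The hypothesis says that the counit $\Lan_q(\Phi q)\to\Phi$ is invertible for all $\Phi:\CK(A,Z)\to\mathrm{Set}$. For $\Phi=\CK[z,-]$, its component at $z$ is the composition map $\int^h\CK[z,hf]\times\CK[hf,z]\to\CK[z,z]$. So $1_z$ is in the image of this map.
\end{proof}

Let $J^+$ be the seven-element poset
\[
\bot\ <\ a_1,a_2\ <\ x\ <\ b_1,b_2\ <\ \top,
\]
in which $a_1,a_2$ are incomparable and so are $b_1,b_2$. Let $J=J^+\setminus\{x\}$. No element of $J$ lies above both $a_1,a_2$ and below both $b_1,b_2$.

\begin{theorem}\label{never}
Let $Q:\CK\to\CM$ be a module equipment along which every homodular pseudofunctor extends. Then every hom-category of $\CM$ is equivalent to the terminal category.
\end{theorem}
\begin{proof}
Fix an object $E$. Taking lax colimits of constant diagrams gives objects $A$ and $X$ with
\[
\CM(A,Z)\simeq[J,\CM(E,Z)],\qquad\CM(X,Z)\simeq[J^+,\CM(E,Z)],
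\]
where the morphisms of $\CK$ correspond to the diagrams with values in $\CK(E,Z)$. Let $e:J\to\CK(E,A)$ be the universal diagram, and let $f:A\to X$ be the morphism of $\CK$ inducing restriction.

Left Kan extension along $J\subset J^+$ is fully faithful. It is computed by finite colimits, which postcomposition preserves. So $Qf$ is fully faithful. Similarly, the left adjoint of evaluation at $c$ shows that
\[
e_c^*e_d\cong1_E\quad\text{if }c\le d,\qquad e_c^*e_d\cong0\quad\text{otherwise},
\]
where the first isomorphism is the mate of $e_c\Ra e_d$, and $0$ is initial.

Since $T_A$ extends, Lemma~\ref{split} makes $e$ a retract of the restriction of some $H:J^+\to\CK(E,A)$. Put $p=H(x)$; being in $\CK$, it has a right adjoint in $\CM$. We obtain a cocone $e_c\Ra p$ for $c<x$ and a cone $p\Ra e_d$ for $d>x$, whose composites are the given 2-cells $e_c\Ra e_d$. The conjugate $p^*\Ra e_\bot^*$ and the 2-cell $p\Ra e_\top$ yield
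\[
\xi:p^*p\Longrightarrow e_\bot^*e_\top\cong1_E,
\]
which is a retraction of the unit $\eta:1_E\Ra p^*p$.

Let $\varepsilon:\sum_{c\in J}e_ce_c^*\Ra1_A$ be given by the counits. Each $\varepsilon e_d$ is a split epimorphism, so $\varepsilon$ is an epimorphism. Composition preserves finite colimits, and hence epimorphisms. So
\begin{equation}\label{epi}
\sum_{c\in J}p^*e_ce_c^*p\xra{\ p^*\varepsilon p\ }p^*p\xra{\ \xi\ }1_E
\end{equation}
is an epimorphism. Given $c\in J$, choose $a\in\{a_1,a_2\}$ and $b\in\{b_1,b_2\}$ such that $a\le c\le b$ fails. Now $p^*\Ra e_\bot^*$ factors through $e_a^*$, and $p\Ra e_\top$ factors through $e_b$. So the $c$-component of \eqref{epi} factors through $e_a^*e_ce_c^*e_b\cong0$. Hence \eqref{epi} factors through $0$, and $0\Ra1_E$ is an epimorphism.

It follows that $0\Ra w$ is an epimorphism for every $w:E\to Z$. That is, each $\CM(E,Z)$ is a preorder. The split epimorphisms $\varepsilon e_d$ are then invertible, so $\varepsilon$ is invertible, and $\xi$ factors through $0$. Since $\xi\eta=1$, we get $1_E\cong0$. Therefore every $w:E\to Z$ is initial.
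\end{proof}

One might hope to repair the definition by asking for invertible units in H1. This is not enough.

\begin{proposition}
There is a homodular pseudofunctor on $\Cat$ which takes all cofibrations and all coopfibrations to fully faithful morphisms, but does not extend to modules.
\end{proposition}
\begin{proof}
Take $T_J$. Up to equivalence, a cofibration $i:A\to X$ is the inclusion of a sieve, and a coopfibration is the inclusion of an opsieve \cite[Section 2]{St26}. In the first case $[i,J]:[X,J]\to[A,J]$ has a fully faithful right adjoint, namely extension by $\top$. In the second it has a fully faithful left adjoint, namely extension by $\bot$. Either way, restriction of set-valued functors along $[i,J]$ is fully faithful, which says that $T_Ji$ is fully faithful in $\CAT^{\op}$.

The full inclusion $J\subset J^+$ has no order-preserving retraction. By Lemma~\ref{split}, its image under $T_J$ is not fully faithful.
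\end{proof}

Finally, H3 cannot be replaced by the conditions of Theorem~\ref{mainff} in the generality of Theorem~\ref{main}.

\begin{proposition}
There is an equipment $Q$ with effective cotabulators, and a pseudofunctor $T$ that does not extend along $Q$, such that every $Q$-exact square is $T$-exact.
\end{proposition}
\begin{proof}
We give the dual example. Let $\CK$ have sets as objects, and functions $B\to A\times\mathbb R$ as morphisms $B\to A$, composed by adding the real coordinates. Let $\CM_0$ have the same objects, and matrices of subsets of $\mathbb R$ as morphisms, ordered by inclusion and composed using sums and unions. Define $\CM_1$ in the same way with closed subsets, taking closures when composing.

A morphism of $\CK$ gives a matrix with one singleton in each column and empty sets elsewhere. Its right adjoint is the negated transpose. This defines equipments $T:\CK\to\CM_0$ and $Q:\CK\to\CM_1$. In both, $m:B\to A$ has an effective tabulator: the set of $(a,b,t)$ with $t\in m(a,b)$, with legs taking $(a,b,t)$ to $(b,0)$ and to $(a,t)$.

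For a square \eqref{square} in $\CK$ we have $uv^*\subseteq f^*g$ in $\CM_0$, and the entries of $f^*g$ have at most one element. So closure changes neither side, and $T$ and $Q$ have the same exact squares.

For $R\subseteq\mathbb R$, define $i,j:R\to1$ in $\CK$ by $t\mapsto0$ and $t\mapsto t$. Then $ji^*$ is $R$ in $\CM_0$, and is the closure of $R$ in $\CM_1$. The cases $R=\mathbb Q$ and $R=\mathbb R$ agree in $\CM_1$ but not in $\CM_0$. So $T$ does not extend along $Q$.
\end{proof}

\end{document}
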